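# Stable Massive Graviton Dark Matter below a Gapped Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract**

A massive graviton below the gapped continuum of a five-dimensional linear dilaton background was recently proposed as metastable, sub-MeV dark matter, generated by a tuned self-energy. We show that such a particle can instead be absolutely stable and exist without that tuning. First, we find that the self-energy mechanism fails: general covariance removes the constant term on which it relies. Second, we replace the brane that terminates the geometry by a smooth wall joining two linear dilaton throats. For a solvable family of walls we prove that the lightest massive bulk state, scalars included, is a graviton that is odd under the exchange of the throats. Third, we compute its relic density, which comes from the freeze-in and decay of brane fluctuations, and we bound the energy lost to the continuum. Provided the exchange symmetry and the gap survive in the ultraviolet completion, this graviton can make up the dark matter for any mass between $10^7$ and $10^{13}$ GeV, with reheating temperatures between $5\times10^5$ and $4\times10^{11}$ GeV.

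## 1 Introduction

Randall and Sundrum showed [1] that four-dimensional (4D) gravity can be recovered on a brane even if the fifth dimension is infinite. In their anti-de Sitter background the massless graviton comes with a gapless continuum. In a linear dilaton (LD) background the continuum starts at a finite mass $m_g$ [2, 3]. A bulk black hole then appears on the brane as a pressureless fluid, which has been proposed as dark matter (DM) [4].

Megías, Prieto and Quirós [5] (see also the review [6]) proposed a second candidate: an isolated massive graviton $\chi$, pulled below the gap by loops of brane matter. Its existence requires a self-energy of natural size $M_5$, the five-dimensional (5D) Planck scale, to cancel down to $m_g\lesssim10^{-14}M_5$. Its decays to the Standard Model (SM) impose $m_\chi\lesssim2$ MeV, and overproduction of the fluid imposes a reheating temperature $T_R\lesssim1$ TeV. Its abundance is taken from Ref. [7]. That calculation rests on an enhancement of longitudinal emission which was found to cancel in Ref. [8].

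In this paper we show that loops do not generate this pole, and we construct a model in which the massive graviton does exist. The state is present at tree level, it cannot decay, and its abundance follows from a weakly coupled calculation that does not use Ref. [7].

Several ingredients are known. Smooth walls with a gapped graviton spectrum go back to Ref. [9], and the tensor spectrum of the $j=3/2$ member of our family, including its odd bound state, was obtained in Ref. [10]. Kaluza–Klein gravitons stabilized by a parity and produced in late decays were studied for flat compact dimensions in Ref. [11]. The parity was extended to glued warped spaces in Ref. [12]. Brane fluctuations, or branons, were proposed as DM in Ref. [13], and Boltzmann-suppressed freeze-in was studied in Ref. [14]. Massive spin-2 DM has also been considered in 4D multimetric theories [15–17], with discrete symmetries in Ref. [16]. Our contributions are the absence of the radiative pole, the comparison of scalar and tensor spectra that makes the graviton the stable state, and a production mechanism for which the loss to the continuum is under control.

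Section 2 presents the model and its spectrum, and section 3 treats the self-energy. In section 4 we obtain the stability and abundance of the massive graviton. Section 5 bounds the production of the other bulk states and gives the allowed masses. We conclude in section 6. The longer calculations are collected in appendix A.

## 2 The model

We use the mostly-plus signature, write $s=-p^2$, and take $M_4=2.43\times10^{18}$ GeV. The action is

$$
S=M_5^3\int d^5x\sqrt{-g}\left[\frac R2-\frac32(\partial\phi)^2-3V(\phi)\right]-\int d^4x\sqrt{-\gamma}\,\big[U(\phi)-\mathcal L_{\rm SM}\big],\tag{2.1}
$$

where $\gamma_{\mu\nu}$ is the metric induced on the SM brane, and $V$ and $U$ are even functions. The fifth coordinate $z$ covers the whole real line, with no orbifold identification. The brane tension $f^4\equiv U(0)$ will be small enough for the brane to be a probe.

### 2.1 The linear dilaton wall

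For $ds^2=e^{-2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$ the Einstein equations are

$$
\phi'^2=A''+A'^2,\qquad V=e^{2A}\left(\tfrac12\phi'^2-2A'^2\right).\tag{2.2}
$$

They imply the dilaton equation wherever $\phi'\neq0$. Choose a mass $k$ and a real number $j>1$, and define

$$
a=\tfrac23j,\qquad t=\tanh kz,\qquad u=1+(a-1)t^2 .
$$

Then (2.2) is solved by

$$
A=a\log\cosh kz,\qquad \phi'=k\sqrt{a\,u},\qquad V=\frac{ak^2}{2}\cosh^{2a}(kz)\big[1-(3a+1)t^2\big],\tag{2.3}
$$

with $\phi(0)=0$. Since $\phi(z)$ is odd and strictly increasing, the last expression defines a smooth even potential $V(\phi)$. For example, $j=3/2$ gives $\phi=kz$ and $V=k^2(2-\frac32\cosh^2\phi)$.

At large $|z|$ both $|A'|$ and $\phi'$ tend to $\eta=ak$, and $V\propto-e^{2|\phi|}$. Each side is therefore an LD throat of the kind used in Ref. [5]. The gap and the 4D Planck mass are

$$
m_g=\frac32\eta=jk,\qquad M_4^2=M_5^3I_j,\qquad I_j=\int dz\,\mathrm{sech}^{2j}kz=\frac{\sqrt\pi\,\Gamma(j)}{k\,\Gamma(j+\frac12)}.\tag{2.4}
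$$

As in any such model, the 4D cosmological constant has been tuned to zero.

The action and the background are invariant under

$$
\mathsf P:\quad z\to-z,\qquad\phi\to-\phi ,\tag{2.5}
$$

and all SM fields are even. Each throat ends in the usual LD singularity. **We assume that the physics resolving these singularities preserves $\mathsf P$ and adds no states below the gap.**

### 2.2 The graviton spectrum

Write the transverse traceless fluctuation as $\delta g_{\mu\nu}=2M_5^{-3/2}e^{-2A}h_{\mu\nu}$, with modes $h_{\mu\nu}=e^{3A/2}\psi_n(z)h^{(n)}_{\mu\nu}(x)$. The profiles obey

$$
H_T\psi_n=m_n^2\psi_n,\qquad H_T=-\partial_z^2+w^2-w',\qquad w=\tfrac32A'=jkt .\tag{2.6}
$$

This is a Pöschl–Teller problem. With $Q_\nu=\partial_z+\nu kt$ we have $H_T=Q_j^\dagger Q_j$ and

$$
Q_\nu Q_\nu^\dagger=-\partial_z^2+k^2\big[\nu^2-\nu(\nu-1)(1-t^2)\big]=Q_{\nu-1}^\dagger Q_{\nu-1}+(2\nu-1)k^2.\tag{2.7}
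$$

For $\nu>0$, $Q_\nu$ annihilates the normalizable function $\mathrm{sech}^\nu kz$, while $Q_\nu^\dagger$ annihilates none. The nonzero spectra of $Q_\nu^\dagger Q_\nu$ and $Q_\nu Q_\nu^\dagger$ coincide, and $Q_\nu$ reverses parity.

We iterate (2.7) until $0<\nu\le1$. At that point the potential is nowhere below its asymptotic value and binds nothing. The complete spectrum is thus a continuum above $m_g$ and the levels

$$
m_n^2=n(2j-n)k^2,\qquad \mathsf P=(-1)^n,\qquad0\le n<j .\tag{2.8}
$$

The level $n=0$ is the massless graviton. Our DM candidate $\chi$ is the level $n=1$, with $\psi_1\propto Q_j^\dagger\,\mathrm{sech}^{j-1}kz$. Using $I_{j-1}-I_j=I_j/(2j-2)$ to normalize it,

$$
m_\chi=\sqrt{2j-1}\,k=\frac{\sqrt{2j-1}}{j}\,m_g,\qquad \frac{e^{3A/2}\psi_1}{M_5^{3/2}}=\frac{\sqrt{2j-2}}{M_4}\,\sinh kz .\tag{2.9}
$$

Every ratio $0<m_\chi/m_g<1$ is realized by some $j>1$.

The existence of $\chi$ does not depend on the solvable profile. For any odd $w$ that approaches $\pm m_g$ exponentially, consider the partner operator $H_+=-\partial_z^2+w^2+w'$. The trial function $e^{-\delta|z|}$ with small $\delta$ shows that it has a bound state whenever

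$$
\int dz\,(m_g^2-w^2)>2m_g .\tag{2.10}
$$

Its ground state is even, and so it corresponds to an odd massive graviton. Condition (2.10) only asks that the wall be thick enough. Its left side equals $2jm_g$ for (2.3) and vanishes for a thin brane.

### 2.3 The scalar spectrum

A lighter odd scalar would allow $\chi$ to decay, so we also need the scalar spectrum. After gauge fixing, the only bulk fluctuation besides $h_{\mu\nu}$ is a scalar $F$, which enters the 4D part of the metric as $e^{-2A-2F}\eta_{\mu\nu}$. It satisfies (Eq. (3.23) of Ref. [3]; see also [18])

$$
F''-(3A'+2b')F'-4(A''-A'b')F+sF=0,\qquad b\equiv\log\phi' .\tag{2.11}
$$

Setting $F=e^{3A/2}\phi'\,\Psi$ gives a Schrödinger equation $H_S\Psi=s\Psi$. The $\mathsf P$ parity of a mode is the parity of $\Psi(z)$. In appendix A.1 we derive the identity

$$
H_S-H_+=k^2(1-t^2)\left[\frac{1+(2j-3)t^2}{u}+\frac{3(a-1)^2t^2(1-t^2)}{u^2}\right].\tag{2.12}
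$$

The right side is strictly positive for $j>1$.

By section 2.2, the even spectrum of $H_+$ starts at $m_\chi^2$ and its odd spectrum starts at $m_2^2$. Here $m_2^2=4(j-1)k^2$ for $j>2$, and we set $m_2=m_g$ for $j\le2$. The variational principle in each parity sector then gives

$$
m_{\text{even scalar}}>m_\chi,\qquad m_{\text{odd scalar}}\ge m_2>m_\chi .\tag{2.13}
$$

Hence, **for every $j>1$, $\chi$ is the lightest massive bulk state and the only odd bulk mode below $m_2$.** In particular there are no massless or tachyonic scalars.

### 2.4 The brane fluctuations

Place the brane at $z=Z(x)$. Its induced metric is

$$
\gamma_{\mu\nu}=e^{-2A(Z)}\left[\eta_{\mu\nu}+2M_5^{-3/2}h_{\mu\nu}(x,Z)+\partial_\mu Z\,\partial_\nu Z\right].\tag{2.14}
$$

We take the brane potential energy $e^{-4A}U$ to have its global minimum at $Z=0$. Expanding (2.1) about this point gives an odd, canonically normalized branon $y=f^2Z$, with

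$$
m_y^2=ak^2\left[\frac{U''(0)}{U(0)}-4\right].\tag{2.15}
$$

Its interactions follow from $\frac12\delta\gamma_{\mu\nu}T^{\mu\nu}$ and (2.9):

$$
\mathcal L_{\rm int}=\frac{\partial_\mu y\,\partial_\nu y}{2f^4}\,T^{\mu\nu}+g_\chi\,y\,\chi_{\mu\nu}T^{\mu\nu},\qquad g_\chi=\frac{\sqrt{2j-2}\,k}{M_4f^2}.\tag{2.16}
$$

All the processes we consider take place far above the electroweak scale. We therefore treat the SM fields as massless, with a conformally coupled Higgs, and work at lowest order in the SM couplings. The trace $T^\mu_\mu$ then vanishes, and we have dropped it in (2.16).

We will consider

$$
m_\chi<m_y<m_2,\qquad f\ge m_y .\tag{2.17}
$$

The second condition keeps the branon loop parameter $s^2/(16\pi^2f^4)$ at about $0.1$ or less at the pair threshold. The backreaction of the brane, and the mass shifts from its mixing with bulk scalars, are of relative order $f^4/(kM_4)^2$. This is below $10^{-9}$ in all our examples.

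For numerical values we choose $j=13$, for which

$$
m_\chi=5k,\qquad m_2=\sqrt{48}\,k,\qquad m_g=13k,\qquad I_{13}=0.496/k .\tag{2.18}
$$

The first condition in (2.17) is then $6.9\lesssim U''(0)/U(0)\lesssim9.5$.

## 3 Self-energy from brane matter

We now show why the wall is needed: matter loops cannot produce the isolated pole in the thin-brane model.

### 3.1 The Ward identity

Let $W[\gamma]$ be the effective action obtained by integrating out the brane matter with a covariant regulator, counterterms included. A constant metric is related to $\eta_{\mu\nu}$ by a linear change of coordinates. For constant $\gamma_{\mu\nu}$ we therefore have

$$
W[\gamma]=-\delta\Lambda\int d^4x\sqrt{-\gamma},\tag{3.1}
$$

where $\delta\Lambda$ is the total shift of the tension. The brane is flat only at the critical tension [3], which means $\delta\Lambda=0$. Then $W$ vanishes for all constant metrics, and so do all its vertices at zero momentum. To all orders in the matter couplings, the graviton self-energy obeys

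$$
\Sigma(0)=0,\qquad\Sigma(s)\equiv s\,\sigma(s).\tag{3.2}
$$

The constant $\Sigma\propto m^4/M_5^3$ retained in Ref. [5] is thus cancelled when the tension is restored to its critical value. Leaving $|\Sigma(0)|\sim m_g$ uncancelled would mean $|\delta\Lambda|\sim m_g^2M_4^2$, and a 4D curvature of order $m_g^2$.

What remains is an induced Einstein term, as in Ref. [19], and terms with more derivatives. For a scalar of mass $m$, the momentum-dependent diagram is [5]

$$
-\frac{1}{64\pi^2M_5^3}\int_0^1d\xi\,D^2\left[3-2\log\frac D{\mu^2}\right],\qquad D=m^2-\xi(1-\xi)s .
$$

Its derivative at $s=0$ gives

$$
\sigma(0)=\frac{m^2}{96\pi^2M_5^3}\left(1+\log\frac{\mu^2}{m^2}\right).\tag{3.3}
$$

Light fields give $\sigma\propto s\log(-s)/M_5^3$. For masses up to order $M_5$ and $|s|\ll M_5^2$, we conclude that $|\sigma|\lesssim1/M_5$.

### 3.2 Absence of a radiative resonance

The brane-to-brane propagator of the thin-brane model is $G=(m_g+q)/s$, with $q=\sqrt{m_g^2-s}$ [5]. Resumming the self-energy gives

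$$
\bar G=\frac1{G^{-1}-\Sigma}=\frac{m_g+q}{s\,\big[1-(m_g+q)\sigma(s)\big]} .\tag{3.4}
$$

A new pole, on either sheet of $q$, requires

$$
(m_g+|q|)\,|\sigma|\ge1 .\tag{3.5}
$$

There is therefore no new pole with $|s|\ll M_5^2$. Near the gap, and for the parameters of Ref. [5], the left side is at most of order $10^{-14}$. If the zero mode is subtracted before resumming, as done there, the bracket in (3.4) becomes $1+(m_g-q)\sigma$ and (3.5) is unchanged.

An arbitrarily large constant $\sigma$ would not help. A pole of (3.4) with $0<s<m_g^2$ needs $0<1/\sigma<2m_g$. The residue of the massless pole, $2m_g/(1-2m_g\sigma)$, is then negative, so the ordinary graviton would be a ghost.

The state (2.9) is not affected by this argument. It exists at tree level, and a self-energy localized at $z=0$ does not act on it because $\psi_1(0)=0$.

## 4 Stable massive graviton dark matter

### 4.1 Stability and the decay of the branon

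Any odd state contains at least one odd particle. By (2.8), (2.13) and (2.17), $\chi$ is the lightest odd particle, and so it is **absolutely stable**. The x-ray, gamma-ray and CMB limits on decaying DM, which set $m_\chi\lesssim2$ MeV in Ref. [5], do not apply.

The same inequalities show that $\chi$ is the only odd particle lighter than $y$. Since $m_y<m_2<2m_\chi$, every branon decay produces exactly one massive graviton. The relic abundance is therefore independent of branching ratios.

The second term of (2.16) induces $y\to\chi+{\rm SM}+{\rm SM}$. With $\Delta=m_y-m_\chi$, appendix A.3 gives the following bound on the tree-level width:

$$
\Gamma_y\ge\frac{2j-2}{2j-1}\left(\frac{m_\chi}{m_y}\right)^3\frac{C\,\Delta^7}{6048\,\pi^3M_4^2f^4}.\tag{4.1}
$$

Here $C=283$ counts the SM fields, as defined in (A.3). For $j=13$ the lifetime obeys

$$
\tau_y\le\left(\frac f{m_y}\right)^4\times\begin{cases}0.75\ {\rm s}\;(10^7\,{\rm GeV}/m_\chi)^3, & m_y=1.2\,m_\chi,\\[2pt] 2.4\ {\rm s}\;(10^9\,{\rm GeV}/m_\chi)^3, & m_y=1.02\,m_\chi .\end{cases}\tag{4.2}
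$$

We require $\tau_y<1$ s, so that the decays precede nucleosynthesis.

### 4.2 The freeze-in abundance

As in Refs. [4, 5], we assume that the radiation era starts at a temperature $T_R$ with only the SM populated. We consider $x_R\equiv m_y/T_R\gg1$. In our examples $H/k\lesssim10^{-7}$, so the flat-space spectrum and the 4D Friedmann equation apply. For $g_*=106.75$, the entropy density $\mathfrak s$ and the Hubble rate satisfy

$$
\mathfrak sH=\kappa\,\frac{T^5}{M_4},\qquad\kappa=\frac{2\pi^2g_*}{45}\sqrt{\frac{\pi^2g_*}{90}}=160.2 .\tag{4.3}
$$

The plasma creates branon pairs through the first term of (2.16). Direct production of $\chi$ costs at least one factor of $f^4/(kM_4)^2$ in the rate and is negligible. The Boltzmann equation is

$$
\dot n_y+3Hn_y=\langle\sigma v\rangle\,(n_{\rm eq}^2-n_y^2).
$$

To leading order in $T/m_y$ (appendix A.2),

$$
\langle\sigma v\rangle=\frac{C\,m_y^4T^2}{48\pi f^8},\qquad\langle\sigma v\rangle\,n_{\rm eq}^2=\frac{C\,m_y^7T^5}{384\pi^4f^8}\,e^{-2m_y/T}.\tag{4.4}
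$$

We drop the $n_y^2$ term and integrate with $dt=-dT/(HT)$. Each branon later becomes one $\chi$, so

$$
\frac{\rho_\chi}{\mathfrak s}=m_\chi\int_0^{T_R}\frac{dT}T\,\frac{\langle\sigma v\rangle n_{\rm eq}^2}{\mathfrak sH}\simeq\frac{C\,M_4}{768\pi^4\kappa}\,\frac{m_\chi}{m_y}\left(\frac{m_y}f\right)^8\frac{e^{-2x_R}}{x_R}.\tag{4.5}
$$

The observed abundance, $\Omega h^2=0.12$ or $\rho/\mathfrak s=0.44$ eV, is obtained for

$$
\boxed{\,x_R\,e^{2x_R}=1.3\times10^{23}\;\frac{m_\chi}{m_y}\left(\frac{m_y}{f}\right)^8\,}\tag{4.6}
$$

The overall mass scale has dropped out. For $f=m_y$ the solution is $T_R\simeq m_y/25$.

Corrections to the rate, including any further coupling of branon pairs to the SM, move $x_R$ only logarithmically. Conversely, the abundance is sensitive to the reheating temperature, with $\delta\Omega/\Omega\simeq2x_R\,\delta T_R/T_R$. In the examples below the final yield is at most $2\times10^{-5}$ of the equilibrium yield at $T_R$, which justifies dropping $n_y^2$.

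The decay gives $\chi$ a momentum $p/m_\chi\le(m_y^2-m_\chi^2)/(2m_ym_\chi)$, which is less than $0.2$ in our examples. At $t=1$ s the comoving horizon is about $100$ pc, and about $15$ e-folds remain until matter–radiation equality. The free-streaming length is thus at most of order $0.3$ kpc, and $\chi$ is cold DM.

## 5 The production of other bulk states

Even gravitons are emitted singly, with the coupling $M_5^{-3/2}\psi_n(0)\,h^{(n)}_{\mu\nu}T^{\mu\nu}$. Those in the continuum escape into the throats and feed the holographic fluid. We must check that this leakage is small compared with (4.5). Bulk scalars couple to $T^\mu_\mu$ and are not emitted at the order considered.

### 5.1 The continuum and the heavy levels

By (A.3), a tensor mode of mass $m$ has the SM width $\Gamma=C\,m^3\psi(0)^2/(960\pi M_5^3)$. Detailed balance gives the power per unit volume emitted into its five spin states as $5\Gamma m\,n_{\rm eq}(m)\equiv\psi(0)^2E(m)$, where

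$$
E(m)=\frac{C\,m^4}{192\pi M_5^3}\left(\frac{mT}{2\pi}\right)^{3/2}e^{-m/T}.\tag{5.1}
$$

Consider all modes with $m\ge m_*\equiv2m_\chi$. For $j=13$ they include the whole continuum and every level heavy enough to decay into an odd pair.

Let $N(m)$ be the total weight $\sum\psi(0)^2$ of the modes with mass up to $m$, discrete or continuous. Appendix A.4 proves that $N(m)<m$ for $m\ge m_\chi$. Since $E$ decreases for $m\gg T$, integration by parts bounds the emitted power:

$$
\int_{m_*}^\infty E\,dN\le\int_{m_*}^\infty m\,(-E')\,dm=m_*E(m_*)\big[1+O(T/m_*)\big].\tag{5.2}
$$

Whether this energy ends up as fluid, particles or radiation, it redshifts at least as fast as matter. Integrating as in (4.5), to leading order in $1/x_*$ with $x_*=m_*/T_R$, we obtain

$$
\frac{\rho_{\rm leak}}{\mathfrak s}\lesssim\frac{C\,I_j\,m_*^3}{192\pi(2\pi)^{3/2}\kappa M_4}\,x_*^{5/2}e^{-x_*}.\tag{5.3}
$$

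For $j=13$, and relative to the DM density, this is

$$
\epsilon\equiv\frac{\rho_{\rm leak}}{\rho_{\rm DM}}\lesssim3.5\times10^{-12}\left(\frac{m_\chi}{\rm GeV}\right)^2x_*^{5/2}e^{-x_*},\qquad x_*=\frac{2m_\chi}{m_y}\,x_R .\tag{5.4}
$$

We require $\epsilon<10^{-2}$. This is where a thick wall helps. With $m_g>2m_y$, single emission into the continuum is more Boltzmann suppressed than pair production of branons.

### 5.2 The light even levels

An even level with $m_\chi<m<2m_\chi$ cannot decay into odd particles. It is produced by inverse decays and returns to the SM with the same width $\Gamma=1/\tau$. For at most five spin states, the same integration gives

$$
\frac\rho{\mathfrak s}\lesssim\frac{5\,\Gamma M_4}{(2\pi)^{3/2}\kappa\,m}\,x^{5/2}e^{-x},\qquad x=\frac m{T_R}.\tag{5.5}
$$

This also covers scalars once their small coupling through the trace anomaly is included.

In our examples $m\ge10^7$ GeV and $x\ge18$, so $\rho/\rho_{\rm DM}\lesssim2\times10^{-11}\,(1\,{\rm s}/\tau)$. Each such level therefore either decays before nucleosynthesis or is produced in a negligible amount. Since $\Gamma M_4\ll m^2$, its decay releases no appreciable entropy.

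### 5.3 The allowed range

We now set $j=13$ and $f=m_y$, and fix $T_R$ by (4.6).

* For $m_y=1.2\,m_\chi$ we find $x_R=24.9$ and $x_*=41.5$, so $\epsilon\lesssim3.6\times10^{-26}(m_\chi/{\rm GeV})^2$. Together with (4.2), this allows $10^7\ {\rm GeV}\le m_\chi\le5\times10^{11}$ GeV.
* For $m_y=1.02\,m_\chi$ we find $x_R=25.0$ and $x_*=49.0$, so $\epsilon\lesssim3.1\times10^{-29}(m_\chi/{\rm GeV})^2$. This allows $1.4\times10^9\ {\rm GeV}\le m_\chi\le10^{13}$ GeV.

The two intervals overlap. The stable massive graviton can therefore account for the DM, up to a fraction below one percent, for every mass in the range

$$
\boxed{\,10^7\ {\rm GeV}\lesssim m_\chi\lesssim10^{13}\ {\rm GeV}\,}\tag{5.6}
$$

We have not optimized $j$, $m_y$ or $f$, so masses outside this range are not excluded. Three benchmark points (BP) are listed in table 1.

| BP | $m_\chi$ [GeV] | $m_y/m_\chi$ | $f/m_y$ | $M_5$ [GeV] | $T_R$ [GeV] | bound on $\tau_y$ [s] | bound on $\epsilon$ |
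|---|---|---|---|---|---|---|---|
| (i) | $10^7$ | 1.2 | 1 | $2.9\times10^{14}$ | $4.8\times10^5$ | $0.75$ | $4\times10^{-12}$ |
| (ii) | $10^{10}$ | 1.2 | 2 | $2.9\times10^{15}$ | $5.4\times10^8$ | $1.2\times10^{-8}$ | $3\times10^{-4}$ |
| (iii) | $10^{13}$ | 1.02 | 1 | $2.9\times10^{16}$ | $4.1\times10^{11}$ | $2.4\times10^{-12}$ | $3\times10^{-3}$ |

*Table 1: Benchmark points with $j=13$ and $\Omega_\chi h^2=0.12$.*

Throughout (5.6) we have $m_g/M_5<10^{-3}$, so the wall is weakly curved. The 5D description fails only deep in the throats, where $\eta e^{A}>M_5$. From (2.9), $\psi_1^2\le(2j-2)I_j^{-1}|t|\,\mathrm{sech}^{2j-2}kz$. The probability of finding $\chi$ in that region is therefore at most

$$
\frac{2}{kI_j}\left(\frac{\eta}{M_5}\right)^{3-3/j}<10^{-8}.
$$

## 6 Conclusion and outlook

We have shown that the gapped continuum of the LD background can be accompanied by massive graviton DM. The isolated state cannot come from matter loops on a thin brane, because the self-energy vanishes at zero momentum and what remains is far too small. It appears at tree level when two throats are joined by a sufficiently thick wall. The identity (2.12) then shows that it is lighter than every bulk scalar, and the exchange symmetry of the throats makes it stable.

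Compared with Ref. [5], the cancellation of order $m_g/M_5$ is replaced by the inequalities (2.10) and (2.17), and no field of mass $M_5$ is needed. The lifetime bound disappears, and the viable range spans six decades of mass instead of two. The reheating temperature is always far above the electroweak scale. For $f=m_y$ and $m_\chi\gtrsim2\times10^{10}$ GeV it reaches the value of about $10^9$ GeV needed for standard thermal leptogenesis.

The result has three limitations. Stability relies on the assumption about the singularities stated in section 2.1. The abundance assumes that the bulk and the branon are unpopulated at $T_R$, and we have not built an inflationary model that realizes this condition. Finally, although $\chi$ is stable for any mass, our mechanism does not recover the sub-MeV window, since the branon would decay too late. Lighter masses may be reachable for $T_R\gg m_g$ if the holographic fluid converts into massive gravitons. Deciding this requires control of the fluid at low density and is left for future work.

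## A Details of the calculations

### A.1 The scalar operator

Substituting $F=e^{3A/2+b}\Psi$ in (2.11) gives the potential

$$
V_S=(w+b')^2-(w'+b'')+4A''-4A'b' .
$$

With $w=\frac32A'$ this becomes

$$
V_S-(w^2+w')=A''-A'b'+b'^2-b''.\tag{A.1}
$$

Set $k=1$, $c=a-1$ and $S=1-t^2$. Then $A'=at$, $A''=aS$ and $b'=ctS/u$, so that

$$
A''-A'b'=\frac{aS}u,\qquad b'^2=\frac{c^2t^2S^2}{u^2},\qquad b''=\frac{cS(1-3t^2)}u-\frac{2c^2t^2S^2}{u^2}.\tag{A.2}
$$

The right side of (A.1) is therefore $S(1+3ct^2)/u+3c^2t^2S^2/u^2$. Since $3c=2j-3$, this is (2.12).

### A.2 Branon pair production

For free massless conformal fields, the sum over final states with total momentum $p$ is

$$
\sum_X(2\pi)^4\delta^4(p-p_X)\langle0|T^{\mu\nu}|X\rangle\langle X|T^{\rho\sigma}|0\rangle=\frac{C\,s^2}{480\pi}P^{\mu\nu\rho\sigma}(p),\qquad C=N_0+3N_{1/2}+12N_1 .\tag{A.3}
$$

Here $P^{\mu\nu\rho\sigma}$ is the spin-2 projector, and $N_0$, $N_{1/2}$ and $N_1$ count real scalars, Weyl fermions and vectors. The SM has $C=4+135+144=283$. Equation (A.3) is equivalent to the standard width $C\,m^3/(960\pi\Lambda^2)$ of a spin-2 particle coupled as $h_{\mu\nu}T^{\mu\nu}/\Lambda$ [20].

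Give the two branons momenta $p/2\pm l$. By conservation of $T^{\mu\nu}$, their vertex reduces to $l_\mu l_\nu T^{\mu\nu}/f^4$, up to a sign. Using $P^{\mu\nu\rho\sigma}l_\mu l_\nu l_\rho l_\sigma=\frac23l^4$, we obtain in the center-of-mass frame

$$
\sigma v=\frac1s\cdot\frac{2l^4}{3f^8}\cdot\frac{Cs^2}{480\pi}=\frac{C\,s\,l^4}{720\pi f^8}.\tag{A.4}
$$

For $T\ll m_y$ we have $s\simeq4m_y^2$, and each component of $l$ is Gaussian with variance $m_yT/2$. Hence $\langle l^4\rangle=\frac{15}4m_y^2T^2$. Together with $n_{\rm eq}=(m_yT/2\pi)^{3/2}e^{-m_y/T}$, this gives (4.4).

### A.3 Branon decay

Let the SM system have invariant mass $\sqrt s$, and momentum $K$ in the rest frame of $\chi$:

$$
K^2=\frac{(\Delta^2-s)\big[(m_y+m_\chi)^2-s\big]}{4m_\chi^2},\qquad0\le s\le\Delta^2 .\tag{A.5}
$$

The two rest frames are related by a boost with $\gamma^2=1+K^2/s$. The overlaps of their spin-2 polarization tensors are $1$, $\gamma$ and $(1+2\gamma^2)/3$ for helicities $\pm2$, $\pm1$ and $0$. Summing over the polarizations of $\chi$ in (A.3) therefore gives the factor

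$$
s^2\left[2+2\gamma^2+\frac{(1+2\gamma^2)^2}9\right]=5s^2+\frac{10}3sK^2+\frac49K^4 .
$$

In the branon rest frame, the phase space of $\chi$ is $m_\chi K\,ds/(8\pi^2m_y^2)$. Including the factor $1/(2m_y)$,

$$
\Gamma_y=\frac{g_\chi^2\,C\,m_\chi}{7680\pi^3m_y^3}\int_0^{\Delta^2}ds\,K\left(5s^2+\frac{10}3sK^2+\frac49K^4\right).\tag{A.6}
$$

The square bracket in (A.5) is at least $4m_ym_\chi$, so $K^2\ge\Delta^2-s$. The integrand increases with $K$, and so the integral is at least

$$
2\Delta^7\int_0^1dv\,v^2\left[5(1-v^2)^2+\frac{10}3v^2(1-v^2)+\frac49v^4\right]=\frac{80}{63}\Delta^7 .
$$

Inserting $g_\chi$ from (2.16) and $k^2=m_\chi^2/(2j-1)$ gives (4.1).

### A.4 The spectral weight on the brane

The potential in (2.6) is bounded below by $-jk^2$. By the Feynman–Kac formula, the heat kernel of $H_T$ is then at most $e^{\beta jk^2}$ times the free one. For every $\beta>0$,

$$
N(m)\le e^{\beta m^2}\langle z=0|e^{-\beta H_T}|z=0\rangle\le\frac{e^{\beta(m^2+jk^2)}}{\sqrt{4\pi\beta}} .\tag{A.7}
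$$

Choose $1/\beta=2(m^2+jk^2)$. For $m\ge m_\chi$ we have $jk^2<m^2$, and therefore $N(m)\le\sqrt{e/\pi}\;m<m$.

## References

[1] L. Randall and R. Sundrum, *An alternative to compactification*, Phys. Rev. Lett. 83 (1999) 4690, hep-th/9906064.

[2] J. A. Cabrer, G. von Gersdorff and M. Quirós, *Soft-wall stabilization*, arXiv:0907.5361.

[3] S. Fichet, E. Megías and M. Quirós, *Holographic fluids from 5D dilaton gravity*, arXiv:2311.14233.

[4] S. Fichet, E. Megías and M. Quirós, *Holographic dark matter*, arXiv:2602.13393.

[5] E. Megías, M. Prieto and M. Quirós, *Massive graviton dark matter from a gapped continuum*, arXiv:2607.07295.

[6] E. Megías and M. Quirós, *Linear dilaton in cosmology and particle physics*, arXiv:2608.16772.

[7] H. Cai, G. Cacciapaglia and S. J. Lee, *Massive gravitons as feebly interacting dark matter candidates*, Phys. Rev. Lett. 128 (2022) 081806.

[8] J. A. Gill, D. Sengupta and A. G. Williams, *Graviton-photon production with a massive spin-2 particle*, arXiv:2303.04329.

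[9] A. Brandhuber and K. Sfetsos, JHEP 10 (1999) 013; M. Gremm, Phys. Rev. D 62 (2000) 044017.

[10] N. Barbosa-Cendejas, A. Herrera-Aguilar, M. A. Reyes Santos and C. Schubert, *Mass gap for gravity localized on Weyl thick branes*, arXiv:0709.3552.

[11] J. L. Feng, A. Rajaraman and F. Takayama, *Superweakly interacting massive particles*, hep-ph/0302215; *Graviton cosmology in universal extra dimensions*, hep-ph/0307375.

[12] K. Agashe, A. Falkowski, I. Low and G. Servant, *KK parity in warped extra dimension*, arXiv:0712.2455.

[13] J. A. R. Cembranos, A. Dobado and A. L. Maroto, *Brane-world dark matter*, hep-ph/0302041.

[14] C. Cosme, F. Costa and O. Lebedev, *Freeze-in at stronger coupling*, arXiv:2306.13061.

[15] E. Babichev et al., *Heavy spin-2 dark matter*, arXiv:1607.03497.

[16] N. L. González Albornoz, A. Schmidt-May and M. von Strauss, *Dark matter scenarios with multiple spin-2 fields*, arXiv:1709.05128.

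[17] E. W. Kolb, S. Ling, A. J. Long and R. A. Rosen, *Cosmological gravitational particle production of massive spin-2 particles*, arXiv:2302.04390.

[18] S. Kobayashi, K. Koyama and J. Soda, *Thick brane worlds and their stability*, hep-th/0107025.

[19] G. Dvali, G. Gabadadze and M. Porrati, *4D gravity on a brane in 5D Minkowski space*, hep-th/0005016.

[20] T. Han, J. D. Lykken and R.-J. Zhang, *Kaluza-Klein states from large extra dimensions*, Phys. Rev. D 59 (1999) 105006.
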